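\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[ACC for lengths in bounded embedding dimension]
{On the ACC for lengths of Fano varieties of bounded embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J45; Secondary 14E30, 14M25, 14M27.}
\keywords{ascending chain condition, lengths of extremal rays,
Fano varieties, Fano index, Cox rings}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
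\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\begin{document}

\begin{abstract}
We establish the ascending chain condition for the lengths of
$\mathbb Q$-factorial log canonical Fano varieties with Picard number one
whose Cox rings have a bounded number of generators. Boundaries with
coefficients in a DCC set are allowed. This extends the theorem of Fujino and
Ishitsuka from toric varieties to weighted complete intersections, varieties
with a torus action of complexity one, and spherical varieties, in every
dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a conjecture of Fujino and Ishitsuka, which predicts that
lengths of Fano varieties satisfy the ascending chain condition (ACC). We write
DCC for the descending chain condition, and we work over $\mathbb C$.

We begin with the two invariants that we will compare.

\begin{defn}[Length and Fano index]
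Let $(X,\Delta)$ be a projective log canonical pair such that $-(K_X+\Delta)$
is ample. Its {\em length} is
$$
l(X,\Delta):=\min_C\left(-(K_X+\Delta)\cdot C\right),
$$
where $C$ runs over the integral curves on $X$. Its {\em Fano index}
$r(X,\Delta)$ is the largest $r$ such that
$-(K_X+\Delta)\sim_{\mathbb R}rH$ for some Cartier divisor $H$. If $\Delta=0$,
then we write $l(X)$ and $r(X)$, and call $X$ a {\em log canonical Fano variety}.
\end{defn}

For $\Delta=0$, the following is \cite[Conjecture 1.3]{fi}, which goes back to
a question of Shokurov. The version for pairs is suggested in \cite{fi} and
stated in \cite{may}.

\begin{conj}[ACC for lengths]\label{conj}
Fix $n$ and a DCC set $\Phi\subset[0,1]$. Consider the $n$-dimensional
projective log canonical pairs $(X,\Delta)$ such that $X$ is
$\mathbb Q$-factorial, $\rho(X)=1$, $-(K_X+\Delta)$ is ample, and the
coefficients of $\Delta$ are in $\Phi$. Then the numbers $l(X,\Delta)$ satisfy
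the ACC.
\end{conj}

For $\Delta=0$, Fujino and Ishitsuka proved the conjecture for toric varieties
(\cite[Theorem 1.4]{fi}), and Mayanskiy proved it for surfaces (\cite{may}),
using methods of Alexeev and Nikulin. The Cox ring of a toric variety is a
polynomial ring. We will allow arbitrary relations and bound only the number of
generators.

\begin{defn}[Embedding dimension]\label{def-edim}
Let $X$ be a log canonical Fano variety. A {\em presentation} of $X$ consists of
\begin{enumerate}
\item[(i)] a normal projective variety $V$ and an ample $\mathbb Q$-Cartier
Weil divisor $A$ on $V$ with $-K_V\sim qA$ for a positive integer $q$, and
\item[(ii)] a finite group $G$ of automorphisms of the graded
$\mathbb C$-algebra $R=\bigoplus_{d\geq0}H^0(V,dA)$ such that $X\simeq V/G$ and
$V\to X$ is \'etale in codimension one.
\end{enumerate}
We denote by $\edim X$ the least number of homogeneous generators of $R$, taken
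over all presentations of $X$.
\end{defn}

The choice $V=X$, $A=-K_X$, $G=1$ shows that $\edim X$ is always finite. The
varieties treated in \cite{fi} have the smallest possible value
$\edim X=\dim X+1$. Our main result covers every bound on $\edim X$.

\begin{thm}[Main theorem]\label{main}
Fix a positive integer $m$ and a DCC set $\Phi\subset[0,1]$. Consider the log
canonical pairs $(X,\Delta)$ such that
\begin{enumerate}
\item $X$ is a log canonical Fano variety with $\edim X\leq m$,
\item the coefficients of $\Delta$ are in $\Phi$, and
\item $K_X+\Delta\sim_{\mathbb R}sK_X$ for some $0<s\leq1$.
\end{enumerate}
Then the numbers $l(X,\Delta)$ satisfy the ACC.
\end{thm}

Condition (3) holds when $\Delta=0$, whatever the Picard number is. It also
holds for every pair in Conjecture \ref{conj}. The degrees of the generators and
of the relations of $R$ are unrestricted, and so is the order of $G$. In
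particular, these varieties do not form a bounded family.

\begin{cor}\label{cor}
For every $n$ and $\Phi$, Conjecture {\em\ref{conj}} holds for the pairs
$(X,\Delta)$ with $X$ in any of the following classes.
\begin{enumerate}
\item Varieties whose Cox ring is generated by at most $m$ elements, where $m$
is fixed.
\item Well-formed weighted complete intersections, and varieties whose Cox ring
is a complete intersection.
\item Varieties with an effective action of a torus of dimension $\geq n-1$.
\item Spherical varieties.
\end{enumerate}
In {\em(3)} and {\em(4)}, the boundary $\Delta$ need not be invariant.
\end{cor}

The inequality $r(X)\leq l(X)$ always holds. We obtain Theorem \ref{main} from
the following converse, combined with the ACC for Fano indices of
Hacon--M\textsuperscript{c}Kernan--Xu (\cite{hmx}).

\begin{thm}\label{index}
For every $m$ and every $\varepsilon>0$, there is an effectively computable
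$\delta(m,\varepsilon)>0$ such that every log canonical Fano variety $X$ with
$\edim X\leq m$ and $l(X)\geq\varepsilon$ satisfies
$r(X)\geq\delta(m,\varepsilon)$.
\end{thm}

The proof has two parts. We first show that a generator of $R$ of degree much
larger than $q$ forces $X$ to contain a curve of small degree. We then use
Diophantine approximation to construct curves of small degree from elements of
stabilizers. The second part plays the role of the bound for the exponent of a
lattice quotient in \cite[Section 3]{fi}.

We do not prove Conjecture \ref{conj} in full. It would follow if, for
$\mathbb Q$-factorial $X$ with $\rho(X)=1$, the constant $\delta$ could be chosen
to depend only on $\dim X$ and $\varepsilon$. We do not know whether this is
possible.

Two examples explain the hypotheses. By Example \ref{ex1}, the bound on $\edim X$
in Theorems \ref{main} and \ref{index} cannot be replaced with a bound on
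$\dim X$, even for toric varieties with Picard number two. By Example \ref{ex2},
the first part of the proof needs the lower bound on $l(X)$.

\begin{ex}\label{ex1}
Let $k\geq2$. We grade $\mathbb C[x_1,x_2,y_1,y_2,z_1,z_2]$ by
$$
\deg x_i=(1,0),\quad \deg y_i=(0,1),\quad \deg z_i=(k,1).
$$
Let $X_k$ be the quotient of $\{y\ne0,\ (x,z)\ne0\}$ by $(\mathbb C^*)^2$. It is
a $\mathbb Q$-factorial toric fourfold. The classes $H_1=(0,1)$ and $H_2=(k,1)$
form a basis of $\Pic(X_k)$ and span the nef cone. We have
$$
-K_{X_k}=\left(2-\frac2k\right)H_1+\left(2+\frac2k\right)H_2.
$$
The curve $C=\{x_1=x_2=z_2=0\}$ satisfies $H_1\cdot C=1$ and $H_2\cdot C=0$.
Hence $l(X_k)=2-2/k$ is strictly increasing, while $r(X_k)\leq4/k$.
\end{ex}

\begin{ex}\label{ex2}
Let $X=\{xy=z^{k+1}-w^{k+1}\}\subset\mathbb P(k,1,1,1)$. Its homogeneous
coordinate ring gives a presentation with $q=2$ and four generators, one of which
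has degree $k$. The curve $\{y=z-w=0\}$ has anticanonical degree $2/k$.
\end{ex}

\section{Preliminaries}\label{sec2}

This section lists the theorems that we quote, sets up the notation, and bounds
$\edim X$ for the classes in Corollary \ref{cor}.

\begin{say}[Quoted results]\label{quoted}
Besides the Kawamata--Viehweg vanishing theorem, we use the following.
\begin{enumerate}
\item[(a)] Let $V$ be projective and log canonical, and let $D$ be a
$\mathbb Q$-Cartier Weil divisor with $D-K_V$ ample. Then
$H^i(V,\mathcal O_V(D))=0$ for $i>0$ (\cite[Theorem 5.6.4]{f-book}).
\item[(b)] Let $V$ be normal and projective, and let $B\geq0$ be a
$\mathbb Q$-divisor with $-(K_V+B)$ ample. Then the non-lc ideal of $(V,B)$ has
no higher cohomology (\cite[Theorem 8.1]{f-funda}). Hence the locus where $(V,B)$
is not log canonical is connected.
\item[(c)] Let $S$ be an $n$-dimensional log canonical variety, and let
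$D_1,\dots,D_{n+1}$ be effective Cartier divisors through a point $s$. Then
$(S,\sum D_i)$ is not log canonical at $s$ (\cite[18.22]{flips}).
\item[(d)] (Lipman--Sathaye, \cite[Theorem 2]{ls}.) Let $B\subset S$ be finitely
generated $\mathbb C$-domains of the same dimension, where $B$ is a polynomial
ring. Let $\overline S$ be the normalization of $S$, and let $\mathcal J_{S/B}$
denote the zeroth Fitting ideal of $\Omega_{S/B}$. Then
$\mathcal J_{S/B}\cdot(\overline S:\mathcal J_{\overline S/B})\subset S$, where
the colon is taken in the field of fractions.
\item[(e)] A log canonical Fano variety $X$ satisfies $l(X)\leq2\dim X$
(\cite[Theorem 18.2]{f-funda}).
\item[(f)] In a fixed dimension, the Fano indices $r(X,\Delta)$ of pairs with
coefficients in a fixed DCC set satisfy the ACC (\cite[Corollary 1.10]{hmx}).
\end{enumerate}
\end{say}

\begin{say}[The affine cone]\label{cone}
Fix a presentation of an $n$-dimensional log canonical Fano variety $X$, and let
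$\pi:V\to X$ be the quotient map. Since $K_V=\pi^*K_X$, the variety $V$ is log
canonical. We write
$$
R=\bigoplus_{d\geq0}H^0(V,dA)T^d\subset\mathbb C(V)[T],\qquad Y=\Spec R.
$$
The ring $R$ is normal, with field of fractions $\mathbb C(Y)=\mathbb C(V)(T)$.
Let $x_1,\dots,x_m$ be a minimal system of homogeneous generators and put
$a_j=\deg x_j$. Thus $Y\subset\mathbb A^m$ and $n+1\leq m$.

The map $Y\setminus\{0\}\to V$ is a $\mathbb C^*$-bundle over the smooth locus of
$V$, and the complement of this bundle has codimension at least two in $Y$. Let
$\omega$ be a rational $n$-form on $V$ with divisor $-qA$. Then
$$
\Omega:=T^q\,\omega\wedge\frac{dT}{T}
$$
is homogeneous of degree $q$ and has neither zeros nor poles on $Y$.

Let $M$ be a common multiple of the $a_j$. Then $MA$ is Cartier and is generated
by the sections $x_j^{M/a_j}$. Let $\gamma:C\to Y\setminus\{0\}$ be a morphism
from a smooth curve, and let $\overline\gamma:\overline C\to V$ be the induced
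morphism from its smooth completion. Then
\begin{equation}\label{degree}
\deg\overline\gamma^*A=-\sum_{t\in\overline C}\ \min_j
\frac{\ord_t(\gamma^*x_j)}{a_j}.
\end{equation}

For a partition $\{1,\dots,m\}=I\sqcup J$, we denote by $p_I:Y\to\mathbb A^I$ the
projection, and by $W_I\subset V$ the common zero set of the $x_j$ with $j\in I$.
So $p_I^{-1}(0)$ is the cone over $W_I$.
\end{say}

The next lemma is the usual Koszul complex argument for Castelnuovo--Mumford
regularity, with weights.

\begin{lem}\label{koszul}
Let $P=\mathbb C[X_j\,;\,j\in I]$ with $\deg X_j=a_j$. Let
$\bigoplus_{d\in\mathbb Z}\mathcal L_d$ be a sheaf of graded $P$-modules on a
projective variety $Z$, with every $\mathcal L_d$ coherent. Assume that $Z$ is
covered by open sets $U_j$, $j\in I$, such that $X_j$ acts invertibly on $U_j$.
Assume also that $H^i(Z,\mathcal L_d)=0$ for $i>0$ and $d\geq d_0$, where
$d_0\geq0$. Then the $P$-module
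$\mathcal M=\bigoplus_{d\geq0}H^0(Z,\mathcal L_d)$ is given by generators and
relations of degree $<d_0+\sum_{j\in I}a_j$.
\end{lem}

\begin{proof}
The Koszul complex of the $X_j$ on $\bigoplus\mathcal L_d$ is exact, since it is
exact on each $U_j$. For $d\geq d_0+\sum a_j$, its part of degree $d$ consists of
sheaves without higher cohomology. So that part stays exact when we take global
sections. This says that $\operatorname{Tor}^P_i(\mathcal M,\mathbb C)_d=0$ for
all $i$. The cases $i=0,1$ give the assertion.
\end{proof}

By \ref{quoted}\,(a), the lemma applies to $\mathcal L_d=\mathcal O_V(dA)$ with
$d_0=0$ whenever $W_I=\emptyset$. Taking $I=\{1,\dots,m\}$, we get the following.

\begin{lem}\label{relations}
The ideal of $Y\subset\mathbb A^m$ is generated by homogeneous polynomials of
weighted degree $<m\max_ja_j$.
\end{lem}

We now estimate $\edim X$. Suppose that $X$ is a $\mathbb Q$-factorial log
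canonical Fano variety with $\rho(X)=1$. By \ref{quoted}\,(a), we have
$H^1(X,\mathcal O_X)=0$. So numerical and $\mathbb R$-linear equivalence agree on
$X$, and $\Cl(X)$ has rank one. The group $\Cl(X)$ is an extension of a finitely
generated group by a complex abelian variety, and the latter has infinite rank
unless it is trivial. Hence $\Cl(X)$ is finitely generated, and $\Cox(X)$ is
defined. For Cox rings, see \cite{adhl}.

\begin{lem}\label{classes}
Let $X$ be an $n$-dimensional log canonical Fano variety.
\begin{enumerate}
\item If $X$ is $\mathbb Q$-factorial with $\rho(X)=1$, then $X$ has a
presentation with $R=\Cox(X)$.
\item If $X$ has a presentation in which $R$ is a complete intersection, then
$\edim X\leq2n+2$.
\item If $X$ is spherical and $\mathbb Q$-factorial with $\rho(X)=1$, then
$\edim X$ is bounded in terms of $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\Cl(X)=\mathbb ZD\oplus\Gamma$ with $D$ ample and $\Gamma$ finite.
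Grade the normal domain $R=\Cox(X)$ by the first summand, and put $V=\Proj R$ and
$G=\operatorname{Hom}(\Gamma,\mathbb C^*)$. Over the smooth locus of $X$, the map
$V\to X$ is the \'etale $G$-cover which trivializes $\Gamma$. So the pull-back $A$
of $D$ has the required properties.

(2) The cone over $(V,MA)$ is log canonical by \cite[Lemma 3.1]{kollar}. The
variety $Y$ is a finite cover of it which is \'etale in codimension one, so $Y$ is
log canonical. Put $c=m-n-1$, and suppose $c>0$. By inversion of adjunction for
complete intersections (\cite{em}), the pair $(\mathbb A^m,\mathcal I_Y^c)$ is log
canonical. Since the generators are minimal, $\mathcal I_Y$ has order at least two
at the origin. The blow-up of the origin gives $m-2c\geq0$, that is, $m\leq2n+2$.

(3) We may assume that the group is the product of a torus and a simply connected
semisimple group $S$ acting with finite kernel. The rank of $S$ is at most $n$, so
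there are finitely many possibilities for $S$. Let $B$ be a Borel subgroup of the
whole group. The $B$-stable prime divisors $D_1,\dots,D_k$ generate $\Cl(X)$. The
relations among them come from the weight lattice of $X$, whose rank is at most
$n$. Hence $k\leq n+1$.

Every line bundle on the smooth locus of $X$ can be linearized, and $S$ acts on
the algebra $\Cox(X)$. A $B$-eigenvector in a graded piece has a $B$-stable
divisor. So it is a scalar multiple of a monomial in the canonical sections $s_i$
of the $D_i$. It follows that $\Cox(X)$ is generated by the simple $S$-modules with
highest weight vectors $s_i$. By (1), it remains to bound their highest weights
$\lambda_i$.

Since $B$ has an open orbit, the map
$\bigwedge^n\operatorname{Lie}B\to H^0(X,-K_X)$ is nonzero. Its image contains a
$B$-eigenvector, whose weight for $S$ is a sum of distinct positive roots. This
section vanishes on every $D_i$, because the vector fields from
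$\operatorname{Lie}B$ are tangent to $D_i$. So its weight is $\sum b_i\lambda_i$
with all $b_i\geq1$. As the $\lambda_i$ are dominant, they lie in a finite set
depending only on $S$.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of \ref{cone}. The only log canonical Fano curve is
$\mathbb P^1$, so we assume $n\geq2$.

The first proposition shows that a large gap among the degrees $a_j$ produces a
large fiber of a coordinate projection.

\begin{prop}\label{gap}
Let $\{1,\dots,m\}=I\sqcup J$ with $J\ne\emptyset$, and put
$\sigma=q+\sum_{j\in I}a_j$. Assume that $a_j>m\sigma$ for all $j\in J$. Then
either $\dim p_I^{-1}(0)\geq2$, or $\dim p_I^{-1}(s)\geq1$ for some $s\ne0$.
\end{prop}

\begin{proof}
Suppose not. Then $W_I$ is finite, and $p_I$ is quasi-finite outside
$p_I^{-1}(0)$. Let $P=\mathbb C[X_j\,;\,j\in I]$, and let $R'\subset R$ be the
subalgebra generated by the $x_j$ with $j\in I$. Then $\dim R'=n+1$, and
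\begin{equation}\label{low}
R_d=R'_d\quad\text{for all } d\leq m\sigma.
\end{equation}
If $W_I$ were empty, then Lemma \ref{koszul} would show that the $P$-module $R$ is
generated in degrees $<\sigma$. Then $R=R'$, against the minimality of the
generators. So $W_I\ne\emptyset$.

Let $\mu:Z\to V$ be a log resolution of $V$, of $A$, and of the base ideal of the
linear system spanned by the $x_j^{M/a_j}$, $j\in I$. Write $MF$ for the fixed
part of the pulled back system, and put $L=\mu^*A-F$. Then $F$ is an effective
$\mathbb Q$-divisor supported over $W_I$. The divisor $L$ is the pull-back of an
ample $\mathbb Q$-divisor under a generically finite morphism $\nu:Z\to\Proj R'$.
For $j\in I$, let $U_j\subset Z$ be the inverse image of the affine open set
$\{x_j\ne0\}$ of $\Proj R'$.

For a prime divisor $E$ on $Z$, let $\lambda_E$ and $h_E$ be its coefficients in
$F$ and $L$. Its log discrepancy with respect to $V$ is
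\begin{equation}\label{discrep}
\alpha_E=1+\ord_E\omega+q(h_E+\lambda_E)\geq0.
\end{equation}
We define a valuation $w_E$ of $\mathbb C(Y)$ by
$$
w_E\Bigl(\sum_df_dT^d\Bigr)=\min_d\,(\ord_Ef_d+dh_E),\qquad f_d\in\mathbb C(V).
$$
For $j\in I$ we have $w_E(x_j)\geq0$, with equality exactly when $E$ meets $U_j$.
In particular, $w_E\geq0$ on $R'$.

Let $K_Z$ be the divisor of $\omega$ on $Z$, and put
$$
\mathcal L_d=\mathcal O_Z\bigl(K_Z+\lceil(q+1)\mu^*A+(d-1)L\rceil\bigr),\qquad
\mathcal M=\bigoplus_{d\geq0}H^0(Z,\mathcal L_d)T^d.
$$
By \eqref{discrep}, a rational function $f$ lies in the stalk of $\mathcal L_d$ at
the generic point of $E$ if and only if
\begin{equation}\label{stalk}
w_E(fT^d)+\alpha_E+\lambda_E>0.
\end{equation}
If $E$ is not exceptional, then $\alpha_E=1$ and $\lambda_E=0$. Hence $\mathcal M$
is a $P$-submodule of $R$. By the Kawamata--Viehweg vanishing theorem,
$\mathcal L_d$ has no higher cohomology for $d\geq1$. So Lemma \ref{koszul} shows
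that $\mathcal M$ has homogeneous generators $u_1,\dots,u_k$ of degree $<\sigma$,
whose relations are generated in degrees $<\sigma$. By \eqref{low},
\begin{equation}\label{inside}
\mathcal M\subset R'.
\end{equation}

Since $W_I$ is finite, we have $L^{n-1}\cdot F=-(-F)^n$. Up to the factor $M^n$,
this is the Hilbert--Samuel multiplicity of the base ideal, so it is positive.
Therefore some component $E$ of $F$ is not contracted by $\nu$. We fix such an $E$
and write $w=w_E$. Then $\lambda_E>0$, and
$\mathfrak p=\{f\in R'\,;\,w(f)>0\}$ is a prime ideal of height one, since it
defines the cone over $\nu(E)$.

\begin{claim}\label{c1}
If $f\in\mathbb C(Y)$ is homogeneous and $w(f)+\alpha_E+\lambda_E>0$, then
$w(f)\geq0$. Moreover, after renumbering, $w(u_1)=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Let $d=\deg f$, and choose $j\in I$ with $w(x_j)=0$. The Stein factorization of
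$\nu|_{U_j}$ is a proper birational morphism from $U_j$ to a normal affine variety.
It is an isomorphism at the generic point of $E$. So the sections of
$\mathcal L_d$ over $U_j$ generate the stalk at that point. By \eqref{stalk}, there
is $f'\in H^0(U_j,\mathcal L_d)T^d$ with $w(f')\leq w(f)$. By \eqref{stalk} again,
$x_j^tf'\in\mathcal M$ for $t\gg0$. Now \eqref{inside} gives
$$
0\leq w(x_j^tf')\leq w(f).
$$
This applies to $f=1$, since $\alpha_E\geq0$ and $\lambda_E>0$. So
$\mathcal M\not\subset\mathfrak p$, and some generator is not in $\mathfrak p$.
\end{proof}

Let $\overline R$ be the integral closure of $R'$ in $\mathbb C(Y)$. It is
contained in $R$, and $w_{E'}\geq0$ on $\overline R$ for every prime divisor $E'$
on $Z$. Hence $u_1\overline R\subset\mathcal M\subset R'$, and so
$R'[1/u_1]=\overline R[1/u_1]$. Thus $R'$ has field of fractions $\mathbb C(Y)$,
and $R'_{\mathfrak p}$ is a discrete valuation ring. It is the valuation ring of
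$w$.

\begin{claim}\label{c2}
The form $\Omega$ has no pole at $\mathfrak p$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Let $\mathfrak q$ be the kernel of $P\to R'$, and lift each $u_i$ to a homogeneous
$\widetilde u_i\in P$. For $f\in\mathfrak q$, the vector $(f,0,\dots,0)$ is a
relation among the $u_i$. So it is a $P$-linear combination of relations
$(g_1,\dots,g_k)$ of degree $<\sigma$. Hence $f\widetilde u_1$ is a combination of
the corresponding elements $\sum g_i\widetilde u_i$, which lie in $\mathfrak q$ and
have degree $<\sigma$. As $u_1\notin\mathfrak p$, these elements generate
$\mathfrak q$ locally at $\mathfrak p$.

Since $R'_{\mathfrak p}$ is regular, the Jacobian criterion gives homogeneous
$f_1,\dots,f_c\in\mathfrak q$ of degree $<\sigma$ and a subset $I_0\subset I$, with
$c=|I_0|=|I|-n-1$, such that
$$
D:=\det\left(\partial f_i/\partial X_j\right)_{1\leq i\leq c,\ j\in I_0}
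\in R'\setminus\mathfrak p.
$$
Here $D=1$ if $c=0$. The form $\Xi=\bigwedge_{j\in I\setminus I_0}dx_j$ then
generates the module of $(n+1)$-forms at $\mathfrak p$. Write $\Xi=g\Omega$, where
$g\in R$ is homogeneous and nonzero.

We show that $D/g\in R$. Put $B=\mathbb C[x_j\,;\,j\in I\setminus I_0]$, so that
$D\in\mathcal J_{R'/B}$. Let $\mathcal O$ be the local ring of a prime divisor on
$Y$. This divisor is not contained in $p_I^{-1}(0)$, because $n\geq2$. So the
birational morphism $Y\to\Spec\overline R$ is quasi-finite at its generic point. By
Zariski's main theorem, $\mathcal O$ is a localization of $\overline R$. Since
$\Omega$ generates the $(n+1)$-forms over $\mathcal O$, we have
$\mathcal J_{\overline R/B}\mathcal O=g\mathcal O$. Now \ref{quoted}\,(d) gives
$D/g\in\mathcal O$. As $R$ is normal, $D/g\in R$.

Finally, $\deg(D/g)\leq\deg D\leq m\sigma$. So $D/g\in R'$ by \eqref{low}, and
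$\Omega=(D/g)D^{-1}\Xi$ is regular at $\mathfrak p$.
\end{proof}

We compute the order of $\Omega$ at $\mathfrak p$. Write $h_E=h/e$ in lowest terms
with $e>0$. Then $\ord_{\mathfrak p}=ew$. Let $z_1$ be a local equation of $E$, and
let $z_2,\dots,z_n\in\mathbb C(V)$ restrict to a transcendence basis of
$\mathbb C(E)$. Choose integers $a,b$ with $ae+bh=1$, and put
$$
z=z_1^aT^b,\qquad z'=z_1^{-h}T^e.
$$
Then $w(z)=1/e$, and $z_2,\dots,z_n,z'$ give a transcendence basis of the residue
field of $w$. Therefore
$$
\Theta:=\frac{dz_1}{z_1}\wedge dz_2\wedge\dots\wedge dz_n\wedge\frac{dT}{T}
=\frac{dz}{z}\wedge dz_2\wedge\dots\wedge dz_n\wedge\frac{dz'}{z'}
$$
has a simple pole at $\mathfrak p$. We have $\Omega=fT^q\Theta$ with
$f\in\mathbb C(V)$ and $\ord_Ef=1+\ord_E\omega$. So \eqref{discrep} yields
$$
1+\ord_{\mathfrak p}\Omega=e\,w(fT^q)=e(\alpha_E-q\lambda_E).
$$
By Claim \ref{c2}, we get $\alpha_E\geq1/e$. Then $w(z^{-1})+\alpha_E+\lambda_E>0$,
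although $w(z^{-1})<0$. This contradicts Claim \ref{c1}.
\end{proof}

Large fibers contain curves of small degree. This bounds the degrees of the
generators.

\begin{prop}\label{weights}
Define $C_1=1$ and
$$
C_{k+1}=C_k\max\{m^2,\ (mC_k)^m/\varepsilon\}.
$$
If $l(X)\geq\varepsilon$, then $a_j\leq C_{m+1}q$ for all $j$.
\end{prop}

\begin{proof}
Arrange that $a_1\geq\dots\geq a_m$, and put $a_{m+1}=0$. We prove
$$
a_1\leq C_k\max\{q,a_k\}
$$
for $1\leq k\leq m+1$ by induction. The case $k=1$ is clear. Assume the inequality
for some $k\leq m$. If $a_k\leq q$, then it also holds for $k+1$. So we may assume
$a_1\leq C_ka_k$, and it is enough to show that
\begin{equation}\label{step}
a_k\leq\max\{m^2,\ (mC_k)^m/\varepsilon\}\cdot\max\{q,a_{k+1}\}.
\end{equation}
Take $J=\{1,\dots,k\}$. The number $\sigma$ in Proposition \ref{gap} is at most
$m\max\{q,a_{k+1}\}$. So \eqref{step} holds if $a_k\leq m\sigma$.

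Otherwise, Proposition \ref{gap} gives an irreducible component $Y'$ of a fiber
$p_I^{-1}(s)\subset\mathbb A^J$ such that $\dim Y'\geq1$, and $\dim Y'\geq2$ if
$s=0$. By Lemma \ref{relations}, this fiber is defined by polynomials of ordinary
degree at most $ma_1/a_k\leq mC_k$. By B\'ezout's inequality,
$\deg Y'\leq(mC_k)^m$. Cutting $Y'$ with general affine hyperplanes, we get a
closed irreducible curve $C\subset Y'$ with $\deg C\leq(mC_k)^m$ which misses the
vertex of $Y$. The closure of every $\mathbb C^*$-orbit contains the vertex, so the
image of $C$ in $V$ is a curve.

Apply \eqref{degree} to the normalization of $C$. The $x_j$ with $j\in I$ are
constant on $C$, and $a_j\geq a_k$ for $j\in J$. So the right hand side of
\eqref{degree} is at most $(\deg C)/a_k$. Since $-\pi^*K_X\sim qA$, we obtain
$$
\varepsilon\leq l(X)\leq q(mC_k)^m/a_k.
$$
This gives \eqref{step}.
\end{proof}

We next construct a Cartier divisor of bounded degree.

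\begin{proof}[Proof of Theorem {\em\ref{index}}]
It is enough to treat presentations with exactly $m$ minimal generators.

We first reduce to the case where $G$ is abelian. The group $G$ acts faithfully on
the $m$-dimensional space $R_{>0}/R_{>0}^2$. By Jordan's theorem, it has an abelian
subgroup $G_0$ whose index is effectively bounded in terms of $m$. The finite map
$X_0=V/G_0\to X$ is \'etale in codimension one, so $l(X_0)\geq l(X)$. The norm of a
Cartier divisor on $X_0$ is a Cartier divisor on $X$, so
$r(X)\geq r(X_0)/[G:G_0]$. We may therefore replace $X$ with $X_0$.

Put $\mathbb G=\mathbb C^*\times G$, so that $X=(Y\setminus\{0\})/\mathbb G$. We
choose the generators so that $x_j(gy)=\chi_j(g)x_j(y)$ for characters $\chi_j$ of
$\mathbb G$. Each $\chi_j$ has finite kernel. Let
$$
I=\Bigl\{j\,;\,a_j<\frac{q}{m+1}\Bigr\},\qquad
J=\Bigl\{j\,;\,a_j\geq\frac{q}{m+1}\Bigr\},\qquad \kappa=m(m+1)C_{m+1}.
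$$
By Lemma \ref{relations} and Proposition \ref{weights}, the ideal of $Y$ is
generated by $\mathbb G$-eigenvectors of ordinary degree at most $\kappa$ in the
variables indexed by $J$. Fix an integer
$$
k>\max\{2\kappa,\ 2(m+1)/\varepsilon\},
$$
and put $N=(k^m)!$. For $y\in Y$, write $\supp y=\{j\,;\,y_j\ne0\}$.

\begin{claim}\label{c3}
Let $y\in Y$, and let $S$ be a nonempty set with
$I\cap\supp y\subset S\subset\supp y$. If $g\in\mathbb G$ satisfies $\chi_j(g)=1$
for all $j\in S$, then $\chi_i(g)^N=1$ for all $i\in\supp y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
The element $g$ has finite order. By Dirichlet's approximation theorem, there is an
integer $1\leq t\leq k^m$ such that
$$
\chi_j(g^t)=\exp(2\pi\sqrt{-1}\,v_j),\qquad v_j\in\mathbb Q,\quad|v_j|\leq1/k
$$
for all $j\in J$. Put $v_j=0$ for $j\in I$. Then the displayed equality holds for
all $j\in\supp y$, and $v_j=0$ for $j\in S$.

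Consider one of the chosen equations of $Y$. Let $x^\beta$ and $x^{\beta'}$ be two
of its monomials which do not vanish at $y$. They have the same character, so
$\langle v,\beta-\beta'\rangle$ is an integer. Its absolute value is at most
$2\kappa/k<1$, so it is zero. Therefore, if $e$ is a common denominator of the
$v_j$, then
$$
\gamma(u)=(u^{ev_1}y_1,\dots,u^{ev_m}y_m)
$$
defines a morphism $\mathbb C^*\to Y\setminus\{0\}$.

For $\zeta=\exp(2\pi\sqrt{-1}/e)$, we have $\gamma(\zeta u)=g^t\gamma(u)$. So the
induced map $\mathbb P^1\to X$ is the composite of $u\mapsto u^e$ and a morphism
$\varphi:\mathbb P^1\to X$. By \eqref{degree},
$$
\deg\varphi^*(-K_X)
=q\left(\max_{j\in\supp y}\frac{v_j}{a_j}-\min_{j\in\supp y}\frac{v_j}{a_j}\right)
\leq\frac{2(m+1)}{k}<\varepsilon.
$$
Since $l(X)\geq\varepsilon$, the morphism $\varphi$ is constant. Hence $v_j/a_j$ is
independent of $j\in\supp y$, and it is zero because $S\ne\emptyset$. Thus
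$\chi_i(g)^t=1$ for all $i\in\supp y$, and $t$ divides $N$.
\end{proof}

\begin{claim}\label{c4}
Every nonempty fiber of $p_I$ has positive dimension, and $W_I$ is nonempty and
connected.
\end{claim}

\begin{proof}[Proof of Claim \ref{c4}]
We may assume $I\ne\emptyset$. Put $b=\max_{j\in I}a_j$, so that $(n+1)b<q$.
Suppose that $n+1$ of the $x_j$ with $j\in I$ are algebraically independent. The
wedge product of their differentials is then $f\Omega$ for a nonzero $f\in R$ of
degree at most $(n+1)b-q<0$, which is impossible. So the image of $p_I$ has
dimension at most $n$. This proves the first assertion, and also that
$W_I\ne\emptyset$.

Take $M\geq(n+1)b$. Let $D$ be a general member of the linear system spanned by the
$x_j^{M/a_j}$, $j\in I$, and put
$$
B=\frac{(n+1)b}{M}D.
$$
Then $-(K_V+B)$ is ample. By Bertini's theorem, $(V,B)$ is log canonical outside
$W_I$. By \ref{quoted}\,(b), it remains to check that $(V,B)$ is not log canonical
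at any point of $W_I$.

Pass to the index one cover of $A$ near such a point. This cover is log canonical.
Let $\mathfrak m$ be the maximal ideal of the point above. We apply
\ref{quoted}\,(c) to $n+1$ general elements of $\mathfrak m$. On a log resolution
of $\mathfrak m$, this gives a divisor $E$ with log discrepancy less than
$(n+1)\ord_E\mathfrak m$. On the cover, the $x_j$ with $j\in I$ become elements of
$\mathfrak m$. So the equation of $D$ lies in $\mathfrak m^{M/b}$, and
$\ord_EB\geq(n+1)\ord_E\mathfrak m$. Hence the pair is not log canonical there.
\end{proof}

Let $J'\subset J$ be the union of the sets $\supp y$ for $y\in p_I^{-1}(0)$. We call
$i,j\in J'$ adjacent if both belong to one of these sets. By Claim \ref{c4}, the
resulting graph is nonempty and connected. If $i$ and $j$ are adjacent and
$\chi_i(g)=1$, then Claim \ref{c3} with $S=\{i\}$ gives $\chi_j(g^N)=1$. Fix
$j_0\in J'$. Following a path in the graph, we find that for every $i\in J'$,
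\begin{equation}\label{path}
\chi_i(g)=1\ \Longrightarrow\ \chi_{j_0}(g)^{N^{m-1}}=1.
\end{equation}

Now let $g\in\mathbb G$ fix a point $y\ne0$ of $Y$. We show that $\chi_i(g^N)=1$
for some $i\in J'$. If $p_I(y)=0$, then any $i\in\supp y$ will do. Assume that
$p_I(y)\ne0$. The $x_j$ with $j\in I\cup J'$ vanish simultaneously only at the
vertex, so they define a finite morphism on $Y$. The fiber of $p_I$ through $y$ has
positive dimension. Hence it contains a point $y'$ with $y'_i\ne0$ for some
$i\in J'$. Claim \ref{c3}, applied to $y'$ and $S=I\cap\supp y$, gives
$\chi_i(g^N)=1$.

By \eqref{path}, the character $\chi=\chi_{j_0}^{N^m}$ is trivial on the stabilizer
of every point of $Y\setminus\{0\}$. By Kempf's descent lemma
(\cite[Th\'eor\`eme 2.3]{dn}), the $\chi$-semi-invariant functions form an
invertible sheaf $\mathcal O_X(H)$ on $X$, and $\pi^*H\sim N^ma_{j_0}A$. Thus
$$
-K_X\sim_{\mathbb Q}\frac{q}{N^ma_{j_0}}H.
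$$
By Proposition \ref{weights}, we conclude that $r(X)\geq1/(N^mC_{m+1})$. This bound
depends only on $m$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem {\em\ref{main}}]
Suppose that there are pairs $(X_i,\Delta_i)$, $i\geq1$, as in the theorem whose
lengths are strictly increasing. Put $\varepsilon=l(X_1,\Delta_1)$, and write
$K_{X_i}+\Delta_i\sim_{\mathbb R}s_iK_{X_i}$. Then
$$
l(X_i,\Delta_i)=s_i\,l(X_i),\qquad r(X_i,\Delta_i)=s_i\,r(X_i).
$$
In particular, $l(X_i)\geq\varepsilon$. The ratio
$$
\frac{l(X_i,\Delta_i)}{r(X_i,\Delta_i)}=\frac{l(X_i)}{r(X_i)}
$$
is the degree of an ample Cartier divisor on a curve, so it is a positive integer.
By Theorem \ref{index} and \ref{quoted}\,(e), it is at most
$2m/\delta(m,\varepsilon)$. After passing to a subsequence, this ratio and
$\dim X_i$ are constant. Then $r(X_i,\Delta_i)$ is strictly increasing, which
contradicts \ref{quoted}\,(f).
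\end{proof}

\begin{proof}[Proof of Corollary {\em\ref{cor}}]
Let $(X,\Delta)$ be as in Conjecture \ref{conj}. Since $X$ is
$\mathbb Q$-factorial and $\rho(X)=1$, the divisor $\Delta$ is nef, and $X$ is a log
canonical Fano variety. Numerical and $\mathbb R$-linear equivalence agree on $X$,
so condition (3) of Theorem \ref{main} holds. It remains to bound $\edim X$.

Class (1) is covered by Lemma \ref{classes}\,(1). The homogeneous coordinate ring
of a well-formed weighted complete intersection gives a presentation with $G=1$.
So class (2) is covered by Lemma \ref{classes}\,(1) and (2). In class (3), the Cox
ring is a polynomial ring or a complete intersection of trinomials
(\cite[Theorem 1.3]{hs}), so this class is contained in class (2). Class (4) is
covered by Lemma \ref{classes}\,(3).
\end{proof}

\end{document}
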